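\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\HT}{\widetilde{\mathcal H}}
\newcommand{\LT}{\widetilde{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Db}{\overline{D}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\HH}{{\mathsf H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Lie}{{\mathrm{Lie}}}
\newcommand{\w}{\omega}
\newcommand{\p}{\partial}

\begin{document}
\baselineskip=15.5pt

\title{\huge Classical $\kappa$-Symmetry and the\\ Topology of Phase Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study, at every ghost number, the physical states of the $\kappa$-symmetric
extension of the classical path integral. These were reported to be the Gibbs
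distributions alone. We show that there are infinitely many other normalizable
ones, and that for any confining Hamiltonian at most $b_k$ of them survive at
ghost number $k$ once null states are removed, $b_k$ being a Betti number of
phase space. In this sense the Gibbs state is unique on $\R^{2n}$. For
Hamiltonians generating a torus action on a compact phase space we compute the
physical space and its scalar product exactly. If the equilibria are isolated,
it is the whole de Rham cohomology at all but finitely many temperatures, and
the scalar products obey non-abelian Toda equations in the inverse temperature.
\end{abstract}

\section{Introduction}
\noindent
The local fermionic invariance of the superparticle known as $\kappa$-symmetry
\cite{Siegel} has a nonrelativistic counterpart. Deotto \cite{Deotto} found it
by gauging two fermionic charges of the Classical Path Integral (CPI) of Gozzi,
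Reuter and Thacker \cite{GRT}. The main physical conclusion of
Ref.\cite{Deotto} is that this gauge principle selects the canonical ensemble:
the only normalizable physical state should be $e^{-\beta H}$. No proof is
given there.

The link between the supersymmetry of the CPI and the Gibbs state goes back to
Ref.\cite{Ergo} and is used again in Ref.\cite{Penco}. The states of the CPI
are differential forms on a $2n$-dimensional phase space $\M$. The constraints
are solved at once for $0$-forms and $2n$-forms, and the difficulty lies in the
degrees in between. These are discussed in Ref.\cite{AAK}, which sketches the
case $n=1$ and proposes a correspondence between supersymmetric states and
cohomology classes of $\M$. Ref.\cite{DG} relates the gauged supersymmetry to
equivariant cohomology. At $\beta=0$ the two fermionic constraints define
Brylinski's symplectic harmonic forms \cite{Bryl}, and Mathieu \cite{Mathieu}
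proved that these represent all cohomology classes exactly when $\M$ has the
hard Lefschetz property. The variants of that theory known to us do not cover
$\beta\neq0$. Ref.\cite{LS} keeps the codifferential undeformed, and
Ref.\cite{Machon} conjugates both differentials by the same function, whereas
here they are conjugated by inverse functions.

In this paper we first show that the statement of Ref.\cite{Deotto} needs a
correction: every odd ghost number contains infinitely many normalizable
physical states. The natural scalar product is indefinite, however, so one
should divide by the null states, as in the Gupta--Bleuler method. Call $\VV^k$
the quotient at ghost number $k$. Our first result is
\be
\dim\VV^k\le b_k(\M)
\ee
for every confining Hamiltonian, integrable or chaotic. It gives the
uniqueness of the Gibbs state on $\R^{2n}$. A refinement gives it for the
geodesic flow of every compact manifold and for the rigid body in any potential.

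Our second result is an exact formula for $\VV^k$ and its scalar product when
$\M$ is compact and $H$ generates a torus action. Under a condition on the
equilibria alone, the bound is then saturated at all but finitely many
temperatures, even on phase spaces where Mathieu's theorem forbids this at
$\beta=0$. We show by an example that exceptional temperatures do occur.

\section{The Nonrelativistic $\kappa$-symmetry}
\noindent
Let $\M$ be connected and without boundary, with Darboux coordinates
$\varphi^a$, symplectic form $\w=\sum_i dq^i\wedge dp_i$ and Liouville measure
$d\mu=\w^n/n!$. A smooth nonconstant Hamiltonian $H$ defines the vector field
$X^a=\w^{ab}\p_bH$, with $\iota_X\w=dH$. The CPI has the Lagrangian \cite{GRT}
\be
\LT=\lambda_a\dot\varphi^a+i\bar c_a\dot c^a-\HT,\qquad
\HT=\lambda_aX^a+i\bar c_a\,\p_bX^a\,c^b .
\ee
In the representation $\lambda_a=-i\p_a$, $\bar c_a=\p/\p c^a$, a state
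$\rho(\varphi,c)$ is a differential form, with $c^a=d\varphi^a$. The ghost
number $Q_g$ is the degree of the form, and $\HT=-i\,\Lie_X$. The model of
Ref.\cite{Deotto} which we study is
\be
\label{model}
\LT_2=\LT+\xi D_H+\bar\xi\,\Db_H+g\HT ,
\ee
where $\xi,\bar\xi,g$ are Lagrange multipliers, $D_H=iD$, $\Db_H=i\Db$ and
\be
\label{DDb}
D=d+\beta\,dH\wedge{}=e^{-\beta H}d\,e^{\beta H},\qquad
\Db=\delta-\beta\,\iota_X=e^{\beta H}\delta\,e^{-\beta H}.
\ee
Here $\beta>0$ and
\be
\delta=\w^{ab}\bar c_a\p_b=d\Lambda-\Lambda d,\qquad
\Lambda=\sum_i\iota_{\p/\p p_i}\,\iota_{\p/\p q^i}.
\ee
These operators are globally defined, and $\Lambda$ commutes with $\delta$ and
$\iota_X$. They satisfy $D^2=\Db^2=0$ and $D\Db+\Db D=-2\beta\,\Lie_X$. All the
constraints are $1^{\text{st}}$-class, and the $\kappa$-symmetry is generated
by $\HT D_H$ and $\HT\,\Db_H$. Physical states do not depend on the multipliers
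and obey
\be
\label{phys}
D\rho=0,\qquad \Db\rho=0,
\ee
from which $\Lie_X\rho=0$ follows.

To speak of normalizability we fix a complete Riemannian metric $h$ in which
the tensors $\w_{ab}$ and $\w^{ab}$ are bounded. On $\R^{2n}$ we take the
Euclidean metric, and on a compact $\M$ the choice is irrelevant.
Eqs.(\ref{phys}) are real and hold degree by degree. It is therefore enough to
study the space $\PP^k$ of smooth real $k$-forms which solve them and have
$\int|\rho|^2d\mu<\infty$.

\section{The Scalar Product and the Null States}
\noindent
By Eq.(\ref{DDb}), the solutions of degree $0$ are the multiples of
$e^{-\beta H}$. There are many other solutions. For any smooth $f$ consider
\be
\label{extra}
\rho=f(H)\,dH\wedge\w^j,\qquad 0\le j\le n-1 .
\ee
This form is annihilated by $d$, by $dH\wedge$ and by $\iota_X$. Moreover
$\Lambda\rho=j(n-j)f(H)\,dH\wedge\w^{j-1}$ is closed, so $\delta\rho=0$. Hence
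$\rho$ solves (\ref{phys}). If the sets $\{H\le E\}$ are compact and $f$ has
compact support, $\rho$ has compact support too. Thus {\it $\PP^k$ is
infinite-dimensional for every odd $k$}.

Similarly $e^{-\beta H}dI$ solves (\ref{phys}) for every constant of motion
$I$, because $\delta\,dI=0$ and $\iota_XdI=0$. So the constants of motion, which
in Ref.\cite{Deotto} characterize a second and less restrictive model, already
appear in the model (\ref{model}). To remove these states we need a scalar
product.

Put $G(d\varphi^a,d\varphi^b)=\w^{ab}$, extend $G$ to $k$-forms by
determinants, and let different degrees be orthogonal. The symplectic star is
defined by $\rho\wedge*\sigma=G(\rho,\sigma)\,d\mu$ for forms of equal degree.
It satisfies $*^2=1$ \cite{Bryl}, it commutes with the flow of $X$, and it is
bounded in the metric $h$. We set
\be
\label{prod}
(\rho,\sigma)=\int_\M G(\rho,\sigma)\,d\mu .
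\ee
On $k$-forms $(\rho,\sigma)=(-1)^k(\sigma,\rho)$, so that $i^k(\rho^*,\sigma)$
is Hermitian on complex forms. Up to a phase in each degree, which does not
affect the null states, this is the symplectic scalar product of
Ref.\cite{Hilbert}.

From $G(d\varphi^a\wedge\rho,\sigma)=G(\rho,\w^{ab}\bar c_b\sigma)$ and an
integration by parts we get, for $\rho$ of compact support,
\be
\label{adj}
(D\rho,\sigma)=(\rho,\Db\sigma).
\ee
This property singles out the product (\ref{prod}). Suppose that it holds with
another smooth pointwise pairing $G'$ in which different degrees are
orthogonal. Commuting it with multiplication by a function gives
$G'(d\varphi^a\wedge\rho,\sigma)=G'(\rho,\w^{ab}\bar c_b\sigma)$. By induction
on the degree $G'=wG$, with $w=G'(1,1)$. Then (\ref{adj}) requires
$[\Db,w]=0$, so $w$ is constant.

Let $D_-$ and $\Db_-$ be the operators (\ref{DDb}) for the Hamiltonian $-H$.
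Write the LHS of (\ref{adj}) as
$\int d(e^{\beta H}\rho)\wedge e^{-\beta H}{*\sigma}$ and use Stokes' theorem.
For a $k$-form $\sigma$ this gives the first of the identities
\be
\label{star}
*\,\Db\sigma=(-1)^kD_-{*\sigma},\qquad *\,D\sigma=(-1)^k\Db_-{*\sigma}.
\ee
The second follows from the first by $*^2=1$ and $H\to-H$. Consequently, for
$\rho,\sigma\in\PP^k$,
\be
\label{closed}
\alpha=e^{\beta H}\rho\quad\text{and}\quad\gamma=e^{-\beta H}{*\sigma}
\quad\text{are closed},\qquad(\rho,\sigma)=\int_\M\alpha\wedge\gamma .
\ee
A physical state is {\it null} if it is orthogonal to all physical states. The
physical space of the model at ghost number $k$ is
\be
\VV^k=\PP^k/\{\text{null states}\}.
\ee

\section{$\kappa$-symmetry and the Gibbs State}
\noindent
Let $r$ be the distance from a fixed point of $\M$. We call $H$ {\it confining}
if the sets $\{H\le E\}$ are compact and there are a smooth vector field $Y$
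and a constant $A$ such that
\be
\label{conf}
|Y|\le A(1+r),\qquad|\Lie_Yh|\le A,\qquad
Y^a\p_aH\to+\infty\ \text{ as }\ r\to\infty .
\ee
On a compact $\M$ every $H$ is confining. On $\R^{2n}$, with
$Y=\varphi^a\p_a$, it suffices that the virial $\varphi^a\p_aH$ tend to
$+\infty$. This covers every convex $H$ which tends to $+\infty$, and every
$p^2/2+V(q)$ with $q\cdot\nabla V\to+\infty$. We denote by $\HH^k(\M)$ the real
de Rham cohomology, and we shall prove the following.

\medskip\noindent
{\bf (A)} {\it Let $H$ be confining and $\beta>0$. A state $\rho\in\PP^k$ is
null whenever $e^{\beta H}\rho$ is exact. Hence $\VV^k$ is a quotient of a
subspace of $\HH^k(\M)$, and
\be
\label{bound}
\dim\VV^k\le b_k(\M)<\infty .
\ee
The space $\VV^0$ is one-dimensional and is spanned by $e^{-\beta H}$.}
\medskip

We start with an estimate in the norm
$\|\alpha\|^2=\int|\alpha|^2e^{-2\beta H}d\mu$. By the first condition in
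(\ref{conf}) the flow $\psi_s$ of $Y$ exists for all $s$. By the second it
changes lengths and volumes at most exponentially in $s$. Since $d\mu$ is
comparable with the Riemannian volume, there are positive constants $A_0,A_1$
such that, for $s\ge0$,
\be
\|\psi_{-s}^*\alpha\|^2\le A_0^2\,e^{A_1s}\int|\alpha|^2\,
e^{-2\beta H\circ\psi_s}\,d\mu .
\ee
Choose $E_0>\min H$ so large that $2\beta\,Y^a\p_aH\ge A_1+2$ on
$\{H\ge E_0\}$. This region is mapped into itself by $\psi_s$ for $s\ge 0$, and
on it $2\beta H\circ\psi_s\ge2\beta H+(A_1+2)s$. Therefore
\be
\label{decay}
\|\psi_{-s}^*\alpha\|\le A_0\,e^{-s}\|\alpha\|\qquad
\text{if $\alpha$ vanishes on $\{H<E_0\}$}.
\ee

Now take $\alpha$ and $\gamma$ as in (\ref{closed}), with $\alpha=d\eta$. We
assume nothing about the growth of $\eta$. Let $\chi$ be a smooth function of
compact support equal to $1$ on $\{H\le E_0\}$, and put
$\alpha'=\alpha-d(\chi\eta)$. This form is closed, has finite norm and vanishes
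on $\{H<E_0\}$. By Stokes' theorem $(\rho,\sigma)=\int\alpha'\wedge\gamma$.
Cartan's formula gives
\be
\alpha'-\psi_{-T}^*\alpha'=d\zeta_T,\qquad
\zeta_T=\iota_Y\int_0^T\psi_{-s}^*\alpha'\,ds .
\ee
By (\ref{conf}) and (\ref{decay}), both $\|d\zeta_T\|$ and
$\|\zeta_T/(1+r)\|$ are finite. Since $e^{\beta H}\gamma=*\sigma$ is square
integrable, $|d\zeta_T||\gamma|$ and $|\zeta_T||\gamma|/(1+r)$ are integrable.

Take Lipschitz cutoffs $\chi_R$ equal to $1$ for $r\le R$ and to $0$ for
$r\ge2R$, with $|d\chi_R|\le1/R$. They have compact support because $h$ is
complete. Then
\be
\int d\zeta_T\wedge\gamma=-\lim_{R\to\infty}\int d\chi_R\wedge\zeta_T\wedge\gamma=0,
\ee
because the last integral is bounded by a constant times
$\int_{r\ge R}|\zeta_T||\gamma|(1+r)^{-1}d\mu$. Hence
$(\rho,\sigma)=\int\psi_{-T}^*\alpha'\wedge\gamma$ for every $T$. By
(\ref{decay}) and the Schwarz inequality this tends to zero as $T\to\infty$, so
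$\rho$ is null.

The remaining assertions are obvious for compact $\M$. Otherwise, every point
of $\{H\ge E_0\}$ flows backward to the regular level $\{H=E_0\}$. So $\M$
retracts on the compact manifold $\{H\le E_0\}$ and $b_k$ is finite. Also
$\{H\ge E_0\}$ is covered by the sets $\psi_j(K)$, $j=0,1,\ldots$, where
$K=\bigcup_{0\le s\le1}\psi_s(\{H=E_0\})$ is compact. Eq.(\ref{decay}), applied
to the characteristic function of $K$, gives
$\int_{\psi_j(K)}e^{-2\beta H}d\mu=O(e^{-2j})$. Thus $e^{-\beta H}$ is
normalizable, and its norm is positive. This proves (A).

For a confining $H$ on $\R^{2n}$ we obtain the corrected form of the statement
of Ref.\cite{Deotto}: {\it every normalizable physical state is}
\be
\label{gibbs}
\rho=\text{const}\cdot e^{-\beta H}+\text{null state}.
\ee
Confinement cannot simply be dropped. Take $H=H_1-H_2$ on $\R^4$, with $H_1$
and $H_2$ two harmonic oscillators. The form
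$e^{-\beta(H_1+H_2)}dq^2\wedge dp_2$ lies in $\PP^2$ and is not null, although
$b_2=0$.

Eq.(\ref{gibbs}) also holds on many phase spaces with nontrivial cohomology.
Let $Q$ be a closed connected Riemannian manifold, $\M=T^*Q$ with the Sasaki
metric, and $H=|p|^2/2+V(q)$. This $H$ is confining, with $Y=p_i\,\p/\p p_i$.
We claim that
\be
\label{cot}
\VV^k=0\ \text{ for odd }k,\qquad\qquad
\VV^k=0\ \text{ for all }k>0\ \text{ if }V=0 .
\ee
Time reversal $\Theta(q,p)=(q,-p)$ preserves $H$, $h$ and the Liouville
measure, and reverses $\w$. So $\Theta^*$ commutes with $D$, anticommutes with
$\Db$, and satisfies $(\Theta^*\rho,\Theta^*\sigma)=(-1)^k(\rho,\sigma)$. Since
$\Theta$ is homotopic to the identity, $\Theta^*\rho-\rho$ is null by (A).
Hence $(\rho,\sigma)=(-1)^k(\rho,\sigma)$ on $\PP^k$, which is the first claim.

If $V=0$ the points of the zero section are fixed. At such a point the
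linearized flow sends a vertical vector $v$ to $v+t\hat v$, where
$v\mapsto\hat v$ is an isomorphism onto the tangent space of $Q$. The form
$\alpha=e^{\beta H}\rho$ is invariant, so
$\alpha(v_1+t\hat v_1,\ldots,v_k+t\hat v_k)$ does not depend on $t$. The
coefficient of $t^k$ shows that $\alpha$ restricts to zero on $Q$. It is
therefore exact, and (A) gives the second claim.

So (\ref{gibbs}) holds for all these geodesic flows. It holds for every
potential if $Q$ has no cohomology in positive even degree, as for the pendulum
($Q=S^1$) and the rigid body ($Q=SO(3)$).

\section{$\kappa$-symmetry and Torus Actions}
\noindent
We now show that the bound (\ref{bound}) is sharp by solving a class of models.
In this section $\M$ is compact and $H$ is a component of the moment map of a
torus action, as for classical spins in a magnetic field. Passing to a
subtorus, we may assume that the flow of $X$ is dense in the torus. We write
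\be
u=2\beta .
\ee

On invariant forms $d_X=d-\iota_X$ is nilpotent. Call $\EE$ its cohomology,
which has an even and an odd part. Let $F_k\subset\EE$ consist of the classes
with a representative $a_k+a_{k-2}+\cdots$, where the subscript is the degree,
and put $F_k=0$ for $k<0$. We use three standard facts
\cite{Witten,AB,Kirwan}.
\begin{enumerate}
\item[(i)] The zeros of $X$ form finitely many connected symplectic
submanifolds $C$, of even Morse index $2\nu_C$, and
$b_k(\M)=\sum_Cb_{k-2\nu_C}(C)$.
\item[(ii)] Restriction is an isomorphism $\EE\to\bigoplus_C\HH^*(C)$, and
$\int_\M a=\sum_C\int_Ca/(e_C^-e_C^+)$. Here $e_C^\mp$ are the suitably
normalized equivariant Euler classes of the negative and positive normal
bundles. They are even classes with nonzero constant term.
\item[(iii)] For $x\in\HH^j(C)$ there is a class $a_{C,x}\in F_{j+2\nu_C}$
which restricts to $x\,e_C^-$ on $C$, and to zero on every other $C'$ with
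$H(C')\le H(C)$.
\end{enumerate}
The top component $a_k$ of a representative is closed. If it is exact, it has
an invariant primitive, by averaging, and the class lies in $F_{k-2}$. So
$\dim F_k/F_{k-2}\le b_k$. On the other hand, as $x$ runs over homogeneous
bases, the $a_{C,x}$ are linearly independent, since their restrictions form a
triangular system. By (i), those with $j+2\nu_C=k,k-2,\ldots$ are then a basis
of $F_k$, and
\be
\label{dimF}
\dim F_k=b_k+b_{k-2}+\cdots,\qquad F_k/F_{k-2}\simeq\HH^k(\M)\quad
\text{via}\quad a\mapsto[a_k].
\ee

The form $\varpi=\w+H$ is $d_X$-closed, and we define on $\EE$ the pairing
\be
B_u(a,b)=\int_\M a\wedge b\wedge e^{-u\varpi}.
\ee
By (ii) it is a finite sum over the equilibria. By (ii) and Poincar\'e duality
on each $C$ it is nondegenerate on both the even and the odd part of $\EE$.
Taking orthogonal complements inside the part of the relevant parity, we set
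\be
W_k=F_k\cap F_{k-2}^\perp,\qquad R_k=F_k\cap F_k^\perp,\qquad
\tau_k(u)=\det\big(B_u|_{F_k}\big),
\ee
where the determinant is taken in a basis independent of $u$. The solution of
the model is as follows.

\medskip\noindent
{\bf (B)} {\it For every $\beta>0$ the map
$\rho\mapsto a_\rho=[e^{\Lambda/u}e^{\beta H}\rho]$ sends $\PP^k$ onto $W_k$,
and
\be
\label{iso}
(\rho,\sigma)=(-1)^{n+k(k+1)/2}\,u^{k-n}\,B_u(a_\rho,a_\sigma).
\ee
It induces an isomorphism $\VV^k\simeq W_k/(R_k+R_{k-2})$, and
\be
\label{dimV}
\dim\VV^k=b_k-\dim R_k-\dim R_{k-2}+2\dim(R_k\cap R_{k-2}).
\ee
In particular, $\rho\mapsto[e^{\beta H}\rho]$ induces isomorphisms
$\VV^k\simeq\HH^k(\M)$ for all $k$ if and only if no $\tau_k(u)$ vanishes.}
\medskip

The first step is to relate $\DD=D+\Db$ to $d_X$, in the spirit of
Ref.\cite{DG}. Since $e^{-\Lambda}d\,e^{\Lambda}=d+\delta$, we have
\be
e^{\beta H}\DD\,e^{-\beta H}=d+\delta-u\,\iota_X
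=e^{-\Lambda}(d-u\,\iota_X)\,e^{\Lambda}.
\ee
Hence the invertible operator $\Phi=e^{-\beta H}e^{-\Lambda}u^{-Q_g/2}$
satisfies $\DD\Phi=u^{1/2}\,\Phi\,d_X$. It identifies $\EE$ with the cohomology
of $\DD$ on invariant forms. Neither $\Phi$ nor $\Phi^{-1}$ raises the degree,
so $F_k$ corresponds to the $\DD$-classes with a representative in degrees
$k,k-2,\ldots$ For $\rho\in\PP^k$ we have $a_\rho=u^{-k/2}[\Phi^{-1}\rho]$.

The second step is to transport the scalar product. Put
$\epsilon_j=(-1)^{j(j+1)/2}$. For arbitrary forms $a,b$ we have the pointwise
identity
\be
\label{point}
\sum_j\epsilon_j\,G\big((e^{-\Lambda}a)_j,(e^{-\Lambda}b)_j\big)\,d\mu
=(-1)^n\big(a\wedge b\wedge e^{-\w}\big)_{2n}.
\ee
For $n=1$ write $a=a_0+a_1+\tilde a\,\w$ and $b=b_0+b_1+\tilde b\,\w$. Both
sides then equal $(a_0b_0-a_0\tilde b-\tilde ab_0)\,\w-a_1\wedge b_1$. For
larger $n$ split the cotangent space into two symplectic factors and take
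$a=a'\wedge a''$, $b=b'\wedge b''$, with factors of definite parity. Both sides
vanish unless $a',b'$ have the same parity $p'$ and $a'',b''$ the same parity
$p''$. In that case both sides factorize with the sign $(-1)^{p'p''}$. On the
left it comes from $\epsilon_{j+l}=(-1)^{jl}\epsilon_j\epsilon_l$, and on the
right from exchanging $a''$ and $b'$. This proves (\ref{point}) by induction.

Since $u^{-Q_g/2}$ is an automorphism of the exterior algebra, (\ref{point})
gives
\be
\label{SB}
\sum_j\epsilon_j\big((\Phi a)_j,(\Phi b)_j\big)=(-u)^{-n}B_u(a,b).
\ee
Eq.(\ref{iso}) is a special case.

The third step identifies a second filtration. Let $\overline F^k\subset\EE$
correspond to the $\DD$-classes with a representative in degrees
$k,k+2,\ldots$ By (\ref{star}), the star maps $\overline F^k$ isomorphically
onto the space $F_{2n-k}$ of the Hamiltonian $-H$. From (\ref{dimF}) and
Poincar\'e duality,
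\be
\dim\overline F^k=b_k+b_{k+2}+\cdots=\dim F_{k-2}^\perp .
\ee
The LHS of (\ref{SB}) only pairs equal degrees, so
$\overline F^k\subset F_{k-2}^\perp$. The two spaces are therefore equal, and
$W_k=F_k\cap\overline F^k$. In particular $a_\rho\in W_k$ for $\rho\in\PP^k$.

For the converse we use an argument familiar from double complexes
\cite{DGMS}. A class in $W_k$ has a $\DD$-closed representative $x$ in degrees
$\le k$ and another one $y$ in degrees $\ge k$. Write $x-y=\DD(z_-+z_+)$, with
invariant forms $z_-$ in degrees $\le k-1$ and $z_+$ in degrees $\ge k+1$. Then
\be
\rho=x-\DD z_-=y+\DD z_+
\ee
has pure degree $k$. So $\DD\rho=0$ splits into the two equations
(\ref{phys}), and the map onto $W_k$ is surjective.

By (\ref{iso}), $\VV^k$ is now the quotient of $W_k$ by
\be
W_k\cap W_k^\perp=F_{k-2}^\perp\cap F_k\cap(F_k^\perp+F_{k-2})
=F_{k-2}^\perp\cap(R_k+F_{k-2})=R_k+R_{k-2}.
\ee
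Counting the rank of the pairing between $F_k$ and $F_{k-2}$ gives
$\dim W_k=b_k+\dim(F_{k-2}\cap F_k^\perp)$, and
$F_{k-2}\cap F_k^\perp=R_k\cap R_{k-2}$. Eq.(\ref{dimV}) follows. It shows that
$\dim\VV^k=b_k$ exactly when $R_k=R_{k-2}$. This holds for all $k$ exactly when
all the $R_k$ vanish. In that case $F_k=F_{k-2}\oplus W_k$, and (\ref{dimF})
completes the proof of (B).

\medskip
We next ask when the determinants vanish. Recall that a compact symplectic
manifold $C$ of dimension $2m$ is {\it hard Lefschetz} if
$\w^{j}:\HH^{m-j}(C)\to\HH^{m+j}(C)$ is an isomorphism for all $j$. Points,
surfaces and K\"ahler manifolds have this property.

\medskip\noindent
{\bf (C)} {\it Suppose that every component $C$ of the set of equilibria is
hard Lefschetz, for instance that the equilibria are isolated. Then
$\VV^k\simeq\HH^k(\M)$ for all $k$, except at finitely many values of
$\beta>0$. If $\M$ is K\"ahler and the flow is isometric, there are no
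exceptions.}
\medskip

Use the basis $a_{C,x}$ of $F_k$, and multiply each element by $e^{uH(C)/2}$.
By (ii) and (iii), the contribution of a component $C''$ to the pairing of
$a_{C,x}$ and $a_{C',y}$ is then exponentially small as $u\to\infty$, unless
$C=C'=C''$. Up to such terms the Gram matrix is block diagonal, with blocks
\be
\label{block}
\int_Cx\,y\,\frac{e_C^-}{e_C^+}\,e^{-u\w},\qquad x\in\HH^j(C),\quad y\in\HH^l(C).
\ee
Here $j,l\le k-2\nu_C$ have the parity of $k$. If $\dim C=2m$, the entry
(\ref{block}) is a polynomial in $u$ of degree at most $m-(j+l)/2$. The
coefficient of that power is $\int_Cx\,y\,e^{-\w}$ times the constant term of
$e_C^-/e_C^+$. So the determinant of the block is a nonzero polynomial,
provided that the matrix $\int_Cx\,y\,e^{-\w}$ is nonsingular.

To see that it is, use the Lefschetz decomposition into classes $\w^ix_0$, with
$x_0$ primitive of degree $s$. Different values of $s$ are orthogonal. For
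fixed $s$ put $N=m-s$. The index $i$ runs over $0,\ldots,i_0$ for some
$i_0\le N$. Up to signs of rows and columns, the matrix is the tensor product
of the nondegenerate form $\int_Cx_0\,y_0\,\w^N$ with the matrix
$1/(N-i-i')!$, whose entries are read as zero for $i+i'>N$. Multiply row $i$
of the latter by $(N-i)!$. The entry in column $i'$ becomes a monic polynomial
of degree $i'$ in $N-i$, so the determinant is a nonzero Vandermonde
determinant.

It follows that $\tau_k(u)\neq0$ for large $u$. Since $\tau_k$ is an entire
function, it has finitely many positive zeros, and (B) gives the first part of
(C).

For the K\"ahler case we use an observation of Witten \cite{Witten2}. The
complex structure induces an orthogonal operator $\JJ$ on forms such that
$G(\rho,\sigma)=h(\rho,\JJ\sigma)$. By (\ref{adj}),
$\Db=\JJ^{-1}D^\dagger\JJ$, where $\dagger$ is the metric adjoint. Consider
\be
DD^\dagger+D^\dagger D=\Delta+\beta^2|dH|^2
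+\beta\big(\Lie_{\nabla H}+\Lie_{\nabla H}^\dagger\big).
\ee
This operator commutes with $\JJ$, because the Hodge Laplacian $\Delta$ does
and $\nabla H$ is holomorphic. Its kernel in degree $k$ has dimension $b_k$
\cite{Witten}. Being $\JJ$-invariant, the kernel lies in $\PP^k$. It contains
no nonzero null state, since $(\rho,\JJ^{-1}\rho)=\int|\rho|^2d\mu$. Hence
$\dim\VV^k=b_k$, and (C) is proved.

\medskip
Where no $\tau_k$ vanishes, the scalar products at different ghost numbers are
tied together. Let $s_k:\HH^k(\M)\to W_k$ invert the map in (\ref{dimF}), and
let $\Gamma_k(u)$ be the matrix of $B_u(s_kx,s_ky)$. By (\ref{iso}) this is the
physical scalar product, up to a known factor. If $L$ is the matrix of
multiplication by $[\w]$, then
\be
\label{toda}
\p_u\big(\Gamma_k^{-1}\p_u\Gamma_k\big)=
\Gamma_k^{-1}L^T\Gamma_{k+2}L-L\,\Gamma_{k-2}^{-1}L^T\Gamma_k ,
\ee
where terms involving a zero cohomology group are omitted. These are
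non-abelian Toda equations.

The derivation is the one known for orthogonal polynomials with an exponential
weight \cite{Moser}. The sum $\EE=\bigoplus_kW_k$ is orthogonal. Multiplication
by $\varpi$ is symmetric for $B_u$ and maps $F_k$ into $F_{k+2}$, so
\be
\label{three}
\varpi s_k=s_{k+2}L+s_kU_k+s_{k-2}V_k,\qquad V_k=\Gamma_{k-2}^{-1}L^T\Gamma_k ,
\ee
for some matrix $U_k$. The derivative $\p_us_k$ takes values in $F_{k-2}$.
Differentiating $B_u(f,s_kx)=0$ for fixed $f\in F_{k-2}$ gives
$\p_us_k=s_{k-2}V_k$, and differentiating $\Gamma_k$ gives
$\p_u\Gamma_k=-\Gamma_kU_k$. The $W_k$-component of the derivative of
(\ref{three}) is $LV_k=V_{k+2}L+\p_uU_k$, which is (\ref{toda}).

As a first example take $\M=\mathbb{CP}^n$ with $H=\sum_jE_j|z_j|^2/|z|^2$.
Here $F_{2j}$ is spanned by $1,\varpi,\ldots,\varpi^j$, and
$B_u(1,1)=(-u)^nZ(u)$, where $Z(u)=\int e^{-uH}d\mu$ is the partition function.
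At every temperature there are $n+1$ states $\rho_j$, with
$[e^{\beta H}\rho_j]=[\w]^j$, and (\ref{iso}) gives
\be
(\rho_j,\rho_j)=(-1)^j\,u^{2j-n}\,\frac{T_j}{T_{j-1}},\qquad
T_j=\det\Big[\p_u^{\,i+i'}\big(u^nZ\big)\Big]_{0\le i,i'\le j},\qquad T_{-1}=1 .
\ee
For a sphere of area $2$ with $-1\le H\le1$ we have $uZ=2\sinh u$, so
$(\rho_1,\rho_1)=2u/\sinh u$. This agrees with a direct integration of the
state $\rho_1=(u/\sinh u)\,e^{\beta H}\w$.

Our second example has an exceptional temperature. It is a manifold of the type
used by Karshon \cite{Karshon}. On $T^4=\R^4/\mathbb Z^4$ take
\be
\w_1=dx^1\wedge dx^2+dx^3\wedge dx^4,\qquad
\w_2=dx^1\wedge dx^3+dx^4\wedge dx^2 .
\ee
We normalize the integral over $T^4$ so that the intersection numbers are
$\w_1\cdot\w_1=\w_2\cdot\w_2=1$ and $\w_1\cdot\w_2=0$. Take a circle bundle
with a connection $\theta$ such that $d\theta=-\w_2$, multiply it by the
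interval $-\ell\le H\le\ell$, and collapse the circles at both ends. We get a
sphere bundle $\M$ over $T^4$, with $b_2=7$ and with the symplectic form
$\w=\w_1+H\w_2+\theta\wedge dH$. The flow of $H$ rotates the spheres. The
equilibria are two copies of $T^4$ with the constant forms
$\w_\pm=\w_1\pm\ell\w_2$, so (C) applies.

Describe a class by its restrictions $(a_+,a_-)$ to the two tori. Since
$d_X\theta=-(1+\w_2)$, up to an overall constant
\be
\int_\M a=\int_{T^4}\frac{a_+-a_-}{1+\w_2},\qquad
\varpi_\pm=\w_1\pm\ell(1+\w_2).
\ee
The space $F_2$ is spanned by $\HH^2(T^4)$, $1$ and $\varpi$. We may replace
the last two by $v_+=(1+\w_2,0)$ and $v_-=(0,1+\w_2)$. With $z=u\ell$ and
$x,y\in\HH^2(T^4)$ we find
\be
\begin{aligned}
B_u(x,y)&=-2\sinh z\;x\cdot y, & B_u(x,v_\pm)&=\mp u\,e^{\mp z}\,x\cdot\w_\pm,\\
B_u(v_+,v_-)&=0, &
B_u(v_\pm,v_\pm)&=e^{\mp z}\Big(\pm\frac{u^2}{2}(1+\ell^2)-z\Big).
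\end{aligned}
\ee
The Schur complement of the nonsingular block $\HH^2(T^4)$ is
\be
\frac{u^2}{2\sinh z}
\begin{pmatrix}e^{-z}f(z)&\ell^2-1\\ \ell^2-1&e^{z}f(z)\end{pmatrix},\qquad
f(z)=(1+\ell^2)\cosh z-2\ell^2\,\frac{\sinh z}{z}.
\ee
The coefficients of $z^2,z^4,\ldots$ in $f$ are all positive, so for $z\ge0$
the function increases from $1-\ell^2$ to infinity. Hence $\tau_2$ has no
positive zero if $\ell\le1$. If $\ell>1$ it has exactly one, given by
\be
f(2\beta\ell)=\ell^2-1 .
\ee
There $\dim R_2=1$, while $R_0=0$ always. By (\ref{dimV}), $\dim\VV^2=6$ at
this temperature and $\dim\VV^2=7$ at all the others.

For $\ell=1$ this $\M$ is not hard Lefschetz. Indeed
$(\varpi-\w_1)^2=(1+\w_2)^2$ in $\EE$, and the top components give
$[\w]\,([\w]-2[\w_1])=[\w_2]^2-[\w_1]^2=0$. By Mathieu's theorem some
cohomology class has no representative solving (\ref{phys}) at $\beta=0$. By
(C), every class comes from a physical state at all sufficiently small
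$\beta>0$.

\section{Conclusions}
\noindent
The constraints of the $\kappa$-symmetric model of Ref.\cite{Deotto} have
infinitely many normalizable solutions. For any confining Hamiltonian, removing
the null ones leaves a finite-dimensional space bounded by the Betti numbers of
phase space. On $\R^{2n}$, for geodesic flows on compact manifolds and for the
rigid body, only the Gibbs state remains. For torus actions on compact phase
spaces the physical space is given at every temperature by (B), in terms of
data at the equilibria. Under the hypothesis of (C) it is the whole cohomology,
apart from finitely many temperatures. The correspondence with cohomology
proposed in Ref.\cite{AAK} thus holds in these cases for the spaces $\VV^k$,
while Eq.(\ref{cot}) shows that it fails for them in general.

We have considered smooth states only, and the scalar product on $\VV^k$ is
nondegenerate but need not be positive for $k>0$. For a general flow on a
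compact phase space, and in positive even degree on $T^*Q$ with a potential, we
have proved only the bound (\ref{bound}). Where $b_k\neq0$, the exact dimension
in these cases remains open.

\end{document}
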